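# Logarithmic singularities of the diffusion coefficient in flower shape billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rigorously how the diffusion coefficient $D$ of the flower shape billiard depends on the scatterers. Over the range of curvatures in which the petals meet in wedges, $D$ is piecewise log-Lipschitz, so its graph has Hausdorff dimension one. This modulus cannot be improved for smooth deformations. At infinitely many curvatures the wedges are retroreflectors, and opening them by an angle $\delta$ near their apexes raises $D$ by an amount of order $\delta\log(1/\delta)$. We compute the coefficient of this term. It follows that arbitrarily small smooth modifications of the flower family have a diffusion coefficient that is non-differentiable at infinitely many parameter values.

## I. Introduction

A basic question about deterministic transport is how smoothly macroscopic coefficients respond to changes of the microscopic dynamics. Klages and Dorfman [1] found a fractal parameter dependence of the diffusion coefficient in piecewise linear maps, and conjectured that this is typical of periodic chaotic systems in low dimension. For such maps, Keller, Howard and Klages [2] proved that the graph nevertheless has dimension one.

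Less is known for billiards. The periodic Lorentz gas diffuses normally [3]. Its diffusion coefficient is roughly that of a random walk [4], with weak irregularities visible in simulations [5]. Harayama, Klages and Gaspard [6] introduced flower-shaped scatterers to amplify these irregularities. They traced them numerically to memory effects and left their fine structure open. The closest rigorous result is that of Chernov and Dolgopyat [7], who proved log-Lipschitz continuity of a diffusion matrix in the position of a disk, for tables without corners. They listed a proof of non-smoothness as an open problem; see also Open Problem 5 in [8].

The purpose of this paper is to prove an upper bound on the irregularity of $D$ for flowers, and to show that smooth deformations attain it. The mechanism is the classical fact that a wedge of angle $\pi/2m$ reverses incoming rays. If the angle is wrong by $\delta$, a ray passing close to the apex still retraces its past for about $\log(1/\delta)$ collisions. Logarithms caused by long-lived recollisions are familiar from the kinetic theory of random Lorentz gases [9].

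Section II defines the model and Section III states the results. Section IV provides uniform statistical estimates. Section V derives a variation formula for the Green-Kubo sum, and Section VI evaluates it at a retroreflecting wedge. Section VII concludes.

## II. The flower shape billiard

The scatterers are centred on a triangular lattice of unit spacing, and the particle has unit speed. Put $R=\sqrt3/4$. A flower has six circular petals of curvature $\kappa$. Each touches the circle of radius $R$ from inside at its midpoint, the *tip*. The tips lie at $30^\circ$ from the nearest-neighbour directions.

For $1/R<\kappa<3/R$, the centres of adjacent petals are $R-1/\kappa$ apart. The petals therefore meet at a *corner*, where the free domain forms a wedge of angle $\beta$ with
$$\cos(\beta/2)=(R\kappa-1)/2 .$$
Thus $\beta=\pi/N$ at
$$\kappa_N=\frac4{\sqrt3}\Bigl(1+2\cos\frac{\pi}{2N}\Bigr).$$
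These values increase from the disk value $\kappa_1=4/\sqrt3$ to $4\sqrt3$.

Fix $N\ge2$ and $\kappa_*\in(\kappa_{N-1},\kappa_N]$. Let $\gamma_*(s)$ be the boundary of this flower, parametrized by arc length. A *field* is a continuous vector function $Z(s)$ that is $C^4$ on each petal and vanishes at the tips. We write $\|Z\|$ for its $C^4$ norm.

A table $\gamma=\gamma_*+Z$ is *admissible* if $\|Z\|$ is small enough and all its wedge angles are at least $\pi/N$. Nearby circular flowers $\gamma^\kappa$ with $\kappa\le\kappa_N$ are admissible when parametrized proportionally to arc length. Constants $C,c>0$ and $\vartheta<1$ are common to all admissible tables and may change from line to line.

Free flights are called *links*. A link is *short* if its length is below a small fixed threshold, which happens only near a corner. A maximal run of collisions joined by short links is a *corner series*. The angle of incidence is denoted by $\varphi$.

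**Lemma 1.**

1. Links have bounded length.
2. A corner series has at most $N$ collisions, and at most one of them has $\cos\varphi<c$.
3. In $\gamma_*$, a ray leaving a corner flies at least the distance $\tau_c=1-2R$, and $\kappa_*\tau_c>1/4$.

*Proof.* (1) The convex hull of a flower contains the hexagon of its tips. These hexagons block every line except those through a row of tips. Consecutive tips in such a row belong to flowers on opposite sides, so no nearby segment passes three of them without contact. Compactness gives the bound.

(2) Unfold the series. The angle between ray and wall increases at each reflection by at least $\pi/N$, because the walls curve away from each other. It stays in $(0,\pi)$, so there are at most $N$ collisions and only the first and last can be nearly grazing. Their angles with the wall add up to at least $\pi-(N-1)(\beta+o(1))>0$, where $o(1)$ is small with the threshold and with $\|Z\|$.

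(3) The ray moves away from its own flower, and flowers lie in disks of radius $R$. Finally, $\kappa_*\tau_c>4/\sqrt3-2>1/4$. ∎

Let $T$ be the collision map and $\mu=\cos\varphi\,dr\,d\varphi/2L$ its invariant measure, where $L$ is the perimeter of a flower. Let $f(x)$ be the lattice vector from the flower of $x$ to that of $Tx$. Time reversal gives $\mu(f)=0$. Put
$$S_n=\sum_{j<n}f\circ T^j,\qquad S_n^-=S_n\circ T^{-n}.$$
The diffusion coefficient is given by the Green-Kubo formula
$$D=\frac{\sigma^2}{4\bar\tau},\qquad \sigma^2=\sum_{j\in\mathbb Z}\mu(f\cdot f\circ T^j).$$
The mean free path $\bar\tau=\pi\cdot(\text{free area per cell})/L$ depends smoothly on the table.

## III. Curvature dependence of the diffusion coefficient

**Theorem 1.** Let $\gamma_t$, $0\le t\le\delta\le1/2$, be a $C^1$ path of admissible tables with $\|\partial_t\gamma_t\|\le1$. Then
$$|D(\gamma_\delta)-D(\gamma_0)|\le C\delta\log(1/\delta).$$
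In particular, $D(\kappa)$ is log-Lipschitz on compact subsets of each interval $(\kappa_{N-1},\kappa_N]$, and its graph over $(4/\sqrt3,4\sqrt3)$ has Hausdorff dimension one.

Now take $N=2m$ and $\kappa_*=\kappa_{2m}$, so that $\beta=\pi/2m$. The first such curvatures are approximately $5.575$, $6.577$ and $6.771$. Let $D_*$ and $\lambda$ be the diffusion coefficient and the Lyapunov exponent per collision of $\gamma_*$. Let $B(\alpha)\in(0,1/\tau_c)$ be the curvature of the unstable front arriving at a corner at angle $\alpha$ to a wall. Define
$$M(\alpha)=2B(\alpha)+\sum_{j=0}^{2m-1}\frac{2\kappa_*}{\sin(\alpha+j\beta)},\qquad I=\int_0^\beta\frac{d\alpha}{M(\alpha)},\qquad \Gamma_m=\frac{4mID_*}{\lambda L}.$$

**Theorem 2.** We have $\Gamma_m>0$, and there is a function $e(\eta)$, tending to zero with $\eta$, with the following property. Let $Z$ be a field with $\|Z\|_{C^1}\le1$ that vanishes at distance greater than $\eta$ from the corners. Suppose it opens the six wedges at rates $b_i>0$, and put $b=\sum b_i$. If $\gamma_\delta$ are admissible tables with $\|\gamma_\delta-\gamma_*\|=O(\delta)$, then
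$$\limsup_{\delta\downarrow0}\left|\frac{D(\gamma_\delta+\delta Z)-D(\gamma_\delta)}{\delta\log(1/\delta)}-\Gamma_m b\right|\le e(\eta).$$

The rates $b_i$ need not decrease with $\eta$. To see this, push each wall into the flower by $c\rho$ at distance $\rho$ from the corner, and cut off smoothly between $\eta/2$ and $\eta$. This gives $b_i=2c$. Fix such a $C^\infty$ field $Z_m$, with the symmetry of the flower and with $e(\eta)<\Gamma_m b$.

**Corollary 3.** For every $m\ge1$:

1. $D(\gamma_*+\delta Z_m)-D_*$ lies between two positive multiples of $\delta\log(1/\delta)$ for small $\delta>0$. Hence the modulus in Theorem 1 is optimal.
2. For all $a\ge0$, with at most one exception,
$$\limsup_{\delta\downarrow0}\frac{|D(\gamma^{\kappa_{2m}-\delta}+a\delta Z_m)-D_*|}{\delta\log(1/\delta)}>0 .$$

Consequently there are smooth families of flowers, arbitrarily $C^\infty$-close to the circular family, whose diffusion coefficient has no finite left derivative at any $\kappa_{2m}$.

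*Proof.* For (1), take $\gamma_\delta=\gamma_*$ in Theorem 2. Two exceptions $a<a'$ in (2) would contradict Theorem 2, applied to the base tables $\gamma^{\kappa_{2m}-\delta}+a\delta Z_m$ and the increment $(a'-a)\delta Z_m$. For the last claim, choose a small non-exceptional $a$ for each $m$ and glue the modifications with bump functions in $\kappa$. ∎

## IV. Uniform decay of correlations

We use the standard terminology of [10, Chaps. 5 and 7]. Let $\tau_k$ be the length of the link from collision $k$ to collision $k+1$. Put $P_k=2\mathcal K_k/\cos\varphi_k$, where $\mathcal K_k$ is the curvature of the wall.

Describe an outgoing dispersing front by its direction $\omega$ and the distance $z$ to its virtual focus. Then
$$\left|\frac{d\omega_1}{d\omega_0}\right|=1+P_1(\tau_0+z_0),\qquad \frac1{z_1}=P_1+\frac1{\tau_0+z_0}.\tag{1}$$
*Unstable curves* are traces of dispersing fronts that have traversed the latest long link. On them $|d\omega|$ is equivalent to Euclidean length. They are cut into *homogeneous* pieces by the lines $\pi/2-|\varphi|=k^{-2}$, $k\ge k_0$.

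A *standard pair* is a homogeneous unstable curve with a regular probability density, and a *standard family* is a mixture of standard pairs. A family is *proper* if the mass within distance $\varrho$ of the endpoints is at most $C\varrho$.

**Proposition 4.** The following hold uniformly over admissible tables, and likewise for $T^{-1}$.

1. A standard pair on a curve $W$ is proper at all times after $C(1+|\log|W||)$. The measure $\mu$ is a proper family on unstable manifolds.
2. Two proper families can be coupled so that paired points lie on one homogeneous stable manifold after a time $\Upsilon$ with $\mathbb P(\Upsilon>j)\le C\vartheta^j$.

*Proof.* These are the growth and coupling lemmas. For a single table they follow from three inputs: local hyperbolicity estimates, an expansion estimate, and mixing [10, 11]. We check that each input is uniform.

*Local estimates.* For tables with corners these are proved in [12, §9] and summarized in [13, §2]. They use the horizon only through Lemma 1(1), so the tangent lines through the tips cause no difficulty.

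Uniformity can be read off from (1). Lemma 1(2) gives exponential expansion and transversality of the cones. It also gives $\tau_0+z_0\ge c$ before a nearly grazing collision, so one step expands by at least $c/\cos\varphi_1$. Differentiating (1) gives
$$\left|\frac{dz_1}{d\omega_1}\right|\le C+\left|\frac{d\omega_0}{d\omega_1}\right|^3\left|\frac{dz_0}{d\omega_0}\right|,\qquad \left|d\log\left|\frac{d\omega_1}{d\omega_0}\right|\right|\le \frac{C|d\omega_1|}{\cos\varphi_1}.$$
These are the curvature and distortion bounds. The holonomy bounds follow from them as in [10, Chap. 5].

*Expansion estimate.* We need $n_1$ such that $\sum_i1/\Lambda_i\le1/2$ for every sufficiently short curve $W$. Here $\Lambda_i$ is the least expansion on the $i$th homogeneous component of $T^{n_1}W$. An estimate of this kind is proved in [13] for a fixed table. We give a direct argument that is stable under deformation.

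Components that visit a strip with $k\ge k_0$ contribute at most $C(n_1)/k_0$, since that strip expands by $ck^2$.

For the other components, let the table tend to $\gamma_*$ and let $W$ shrink to a point. Their limiting trajectories form a tree. There is no branching at a tangency, because the rays that miss the tangent petals form one interval. At a corner there are at most two branches, determined by the wall that is hit first. Hence $\sum_i2^{-j_i}\le2$, where $j_i$ counts the corner passages on branch $i$.

The expansion is increasing in every $P_k$ and $\tau_k$. Keep only one $P_k\ge2\kappa_*$ per corner passage, and use Lemma 1(3). This gives $\Lambda_i\ge c\Lambda_c^{j_i}$, where
$$\Lambda_c+\Lambda_c^{-1}=2+2\kappa_*\tau_c>5/2,$$
so $\Lambda_c>2$. Interpolating with $\Lambda_i\ge c\vartheta^{-n_1}$ gives $\Lambda_i\ge c\,2^{j_i}\vartheta^{-an_1}$ for some $a>0$. These components therefore contribute at most $C\vartheta^{an_1}$. Choose $n_1$ first and then $k_0$. The growth lemma follows with uniform constants.

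*Mixing.* The coupling argument of [10, Chap. 7] uses mixing for one finite-time statement. After a fixed number of steps, a fixed fraction of every long unstable curve must cross a given thin rectangle. This holds for $\gamma_*$, which is mixing [14, 12].

A strict crossing persists under small changes of the curve and the table, and long unstable curves form a compact set. The statement therefore holds for all nearby tables. By the uniform growth lemma, most points of a crossing curve have stable manifolds, for their own table, that traverse the rectangle. The remaining steps of the coupling use only the two inputs above. This route to uniformity is the one taken for smooth tables in [7, App. A] and [15]. ∎

Call a family *tame* if curves shorter than $\varrho$ carry mass at most $C\varrho^{1/2}$. A *fan* is a family of rays, distributed by direction, that issue from a point or are tangent to a curve parallel to a petal.

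A fan is tame after $N$ collisions. Indeed, it splits into boundedly many pieces on which the incidence angles vary monotonically at rate at least $c$. Discarding the rays with some $\cos\varphi_j<\varrho^{1/2}$ costs mass $O(\varrho^{1/2})$ and leaves $O(\varrho^{-1/4})$ homogeneous pieces.

**Lemma 5.** For tame families and fans, and Lipschitz functions $A$,
$$|\mathbb E\,A\circ T^j-\mu(A)|\le C\vartheta^j\|A\|_{\rm Lip},\tag{2}$$
$$\mathbb E\,S_i\cdot S_j=\sigma^2\min(i,j)+O(1),\qquad \mathbb E|S_j|^6\le Cj^3.\tag{3}$$
A standard pair on $W$ satisfies $|\mathbb E S_j|\le C(1+|\log|W||)$. For smooth $u$, the quantity $\mu(u\,S_i^-\cdot S_j)$ is bounded in $i$ and $j$.

*Proof.* Coupling with $\mu$ gives (2). It gives the same bound, with the supremum norm, for functions constant on stable manifolds. With Proposition 4(1) this proves the claim for standard pairs.

We may also reweight by a bounded function of the first $i$ steps of the itinerary, since it is constant on the components at time $i$. Thus the expectation of a product of factors $f\circ T^i$ factorizes, up to $O(\vartheta^g)$, at any gap of length $g$ between the indices.

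In particular, for $i\le j$, the quantity $\mathbb E(f\circ T^i\cdot f\circ T^j)$ differs from its stationary value by $O(\vartheta^{\max(i,j-i)})$. A term of the sixth moment is $O(\vartheta^g)$ if some index is at distance $g$ from the others and from zero. Summation gives (3).

Finally, $f\circ T^{-i}$ is constant on unstable manifolds for $i\geq1$. Hence $\mu(u\,f\circ T^{-i}\cdot f\circ T^j)=O(\vartheta^j)$, and by time reversal it is also $O(\vartheta^i)$. ∎

With $V_n=\mu(|S_n|^2)$, exponential decay of correlations gives
$$\sigma^2=(V_{2n}-V_n)/n+O(\vartheta^n).\tag{4}$$
Each $V_n$ is continuous in the table, so $\sigma^2$ is continuous too.

We also have $\sigma^2>0$. Otherwise $f=h-h\circ T$ with $h\in L^2$. Up to a constant, $h$ is a weak limit of averaged future sums, and also of averaged past sums. It is therefore constant on stable and on unstable manifolds. By the local ergodic theorem [14], it is almost surely constant over each petal.

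The centre of the current flower plus $h$ is then a conserved quantity, with one value per petal. Any two petals in the plane are joined by a chain of mutually visible petals, so all these values coincide. But a lattice translation changes them, a contradiction. In particular, $\Gamma_m>0$.

## V. Variation of the Green-Kubo formula

Let $\gamma_t$, $0\le t\le\delta$, be an admissible path with velocity $Z$. We may assume that $\delta$ is small. Put
$$n=\lceil K\log(1/\delta)\rceil,\qquad \varepsilon=\delta/n^3,$$
where $K\ge2/\lambda$ is fixed so that $\vartheta^n\le\delta$. Everything below applies to segments of length $n$ and of length $2n$, with the same $\varepsilon$.

We follow a segment of collisions $0,\dots,n$ as $t$ varies, keeping $s_0$, $s_n$ and the itinerary fixed. Dots denote derivatives along this continuation. The Jacobi matrix description used here is classical [16].

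Let $y_k=\pm\cos\varphi_k\,|\gamma_t'|\,\dot s_k$ be the transverse displacement, with the orientation reversed at each reflection. Linearizing the reflection law gives
$$\frac{y_k-y_{k-1}}{\tau_{k-1}}-\frac{y_{k+1}-y_k}{\tau_k}+P_ky_k=c_k,\qquad y_0=y_n=0,\tag{5}$$
$$c_k=(-1)^k(a_{k-1}+a_k-2r_k).$$
Here $a_k$ and $r_k$ are the rotation rates of link $k$ and of the wall at $s_k$, computed with all $s_j$ frozen. Since the wedge angles are bounded below, $|a_k|\le|Z(s_{k+1})-Z(s_k)|/\tau_k\le C\|Z\|_{C^1}$. Thus $|c_k|\le C\|Z\|_{C^1}$.

Let $u$ and $v$ solve the homogeneous equation, vanishing with unit slope at $0$ and at $n$ respectively. Let $u_k'$ and $v_k'$ be their absolute slopes on link $k$. The Green function of (5) satisfies
$$g_{jk}=g_{kj}=\frac{u_jv_k}{u_n}\quad(j\le k),\qquad \frac1{g_{kk}}=P_k+\frac{u_{k-1}'}{u_k}+\frac{v_k'}{v_k}.$$
Both $u$ and $u'$ increase, and gain a fixed factor across every long link. The same is true of $v$ and $v'$ backwards in time. By Lemma 1(2),
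$$g_{jk}\le C\vartheta^{|j-k|}/P_k,\qquad |g_{j+1,k}-g_{jk}|\le C\vartheta^{|j-k|}\tau_j .$$
It follows that
$$|\dot s_k|\le C\sum_j\vartheta^{|j-k|}|c_j|,\qquad |\dot\varphi_k|+|\dot\tau_k|\le C\|Z\|_{C^1}.\tag{6}$$

In the local coordinates $(s_0,s_n)$, the measure $\mu$ has density
$$J=\frac{\cos\varphi_0\cos\varphi_n\,|\gamma_t'(s_0)|\,|\gamma_t'(s_n)|}{2Lu_n}.$$
Since $\partial u_n/\partial P_k=u_kv_k$ and $\partial u_n/\partial\tau_k=u_k'v_k'$, we obtain $\dot J/J=\sum_kU_k$ with
$$U_k=-g_{kk}\dot P_k-\frac{u_k'v_k'}{u_n}\dot\tau_k .$$
The derivatives of the other factors of $J$ are assigned to $U_0$ and $U_n$.

The ratio $u_k'v_k'/u_n$ is at most $\min(u_k'/u_k,\,v_k'/v_{k+1})$. By (1), going to the nearest long link bounds it by $C+\sum_{|j-k|\le N}P_j$. Therefore
$$|U_k|\le C\|Z\|\sum_{|j-k|\le N}\frac1{\cos\varphi_j},\tag{7}$$
which is bounded in $L^q(\mu)$ for every $q<2$.

Next we cut off the singularities. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let $\rho_k$ be the distance in $s$ from collision $k$ to the nearest corner. Let $p_{k,\mathcal A}$ be the distance from link $k$ to a petal $\mathcal A$ that contains neither of its endpoints. Put
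$$X=\prod_k\chi(\rho_k/\varepsilon)\,\prod_k\chi(\cos\varphi_k/\varepsilon^2)\,\prod_{k,\mathcal A}\chi(p_{k,\mathcal A}/\varepsilon^2).$$

Suppose that all $\rho_k\ge\varepsilon$. The endpoints of each link are then at distance at least $c\varepsilon$ from the other petals. Also, no link passes within $2\varepsilon^2$ of a corner, since the wedge angles are less than $\pi$. So $p_{k,\mathcal A}\le2\varepsilon^2$ describes an ordinary near-tangency. Consequently $\mu(X\ne1)\le Cn\varepsilon$.

The function $X$ is Lipschitz and has compact support in the set of regular segments. On that set
$$\Psi=|S_n|^2-n\sigma_*^2$$
is locally constant, where $\sigma_*^2$ is the value for $\gamma_*$. We may therefore differentiate without boundary terms:
$$\frac d{dt}\int\Psi X\,d\mu=\int\Psi\Bigl(X\sum_kU_k+\dot X\Bigr)d\mu=:\mathcal J_n .$$
The cutoff changes $\int\Psi\,d\mu$ by $O(n^3\varepsilon)=O(\delta)$. Hence (4) gives
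$$\sigma^2(\gamma_\delta)-\sigma^2(\gamma_0)=\frac1n\int_0^\delta(\mathcal J_{2n}-\mathcal J_n)\,dt+O(\delta).\tag{8}$$

*Proof of Theorem 1.* The derivatives of the factors containing $\cos\varphi_k$ contribute $O(n^3\varepsilon^2)$. For each $k$, three kinds of terms remain.

- **Bulk terms.** By (3) and (7), $\int|\Psi U_k|\,d\mu\le\|\Psi\|_3\|U_k\|_{3/2}\le Cn$.
- **Tangency terms.** The measure $\varepsilon^{-2}\mu$ on $\{\varepsilon^2\le p_{k,\mathcal A}\le2\varepsilon^2\}$ is dominated by a bounded mixture of tangent fans. The weight $\dot p_{k,\mathcal A}$ is bounded by (6).
- **Corner terms.** The measure $\varepsilon^{-1}\mu$ on $\{\varepsilon\le\rho_k\le2\varepsilon\}$ is a bounded mixture of point fans. The weight $\dot\rho_k$ is bounded by (6).

The time reversal of a fan is a fan. Thus (3) applies to the displacements before and after time $k$, and gives
$$\|\Psi\|_2\le Cn\tag{9}$$
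for both kinds of strip measure. Every term is therefore $O(n)$, and $|\mathcal J_n|\le Cn^2$. Equation (8) proves the stated inequality.

A log-Lipschitz graph has Hausdorff dimension one, and so does a countable union of such graphs. ∎

## VI. Memory effects of a retroreflecting wedge

We now prove Theorem 2 by applying (8) to the path $\gamma_\delta+tZ$, $0\le t\le\delta$. This path is admissible for small $\delta$, because $b_i>0$. Put
$$\ell=\lambda^{-1}\log(1/\delta).$$
All terms $o(\cdot)$ refer to $\delta\to0$ with $Z$ fixed. They are uniform in $t$ and in $\sqrt n\le k\le n-\sqrt n$. The other indices $k$ contribute $o(n^2)$ to $\mathcal J_n$.

**Bulk terms.** View $U_k$ as a function of collision $k$. Finite regular segments converge as the table tends to $\gamma_*$. The Green function converges too, with uniform exponential bounds. Hence $U_k$ converges almost everywhere to a fixed function, and by (7) it converges in $L^{3/2}$. The same holds for $XU_k$.

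Approximate the limit in $L^{3/2}$ by a smooth function $u$. Lemma 5 and continuity of $\sigma^2$ give $\int\Psi u\,d\mu=o(n)$. Since $\|\Psi\|_3\le Cn$, each bulk term is $o(n)$.

**Tangency terms.** We have $|Z|\le C\eta$. Treating links longer and shorter than $\sqrt\eta$ separately gives
$$|c_j|\le C\sqrt\eta+C\,\mathbf 1\{\rho_j\le C\sqrt\eta\}.\tag{10}$$
The tangent fans converge to those of $\gamma_*$, and almost every ray of these avoids the corners. Also,
$$|\dot p_{k,\mathcal A}|\le C(|\dot s_k|+|\dot s_{k+1}|+\eta).$$
By (6), (10) and dominated convergence, the $L^2$ norm of $\dot p_{k,\mathcal A}$ is at most $e_1(\eta)+o(1)$. Here $e_1(\eta)\to0$ as $\eta\to0$, and $e_1$ does not depend on $Z$. By (9), each tangency term is at most $Cn(e_1(\eta)+o(1))$ in absolute value.

**Corner terms.** Let $\nu=\mu/\varepsilon$ on one of the twelve strips $\varepsilon\le\rho\le2\varepsilon$. Use coordinates $(\xi,\varphi)$ there, with $\xi=\rho/\varepsilon$. The next lemma quantifies the memory effect.

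**Lemma 6.** Let collision $k$ be distributed according to $\nu$. For every fixed bounded function $w(\xi,\varphi)$,
$$\int w\Psi\,d\nu=-2\sigma_*^2\min(k,n-k,\ell)\int w\,d\nu+o(n).$$
Moreover, outside a set of $\nu$-measure $o(1)$, every factor of $X$ equals one, except the corner factors of the series containing collision $k$.

*Proof.* By (9) we may assume that $w$ is smooth and compactly supported in the interior of the strip. Shift collision $k$ to time zero. By (3), it suffices to prove, for $i,j\le n$,
$$\int w\,S_i^-\cdot S_j\,d\nu=-\sigma_*^2\min(i,j,\ell)\int w\,d\nu+o(n).\tag{11}$$
Fix a small $\zeta>0$ and put $\ell_\pm=\lfloor(1\pm\zeta)\ell\rfloor$. Call a property *typical* if it fails on a set of $\nu$-measure $o(1)$. By (3) and Hölder's inequality, such sets contribute $o(n)$ to (11).

*Step 1: distance from the singularities.* Let $\mathcal S$ consist of the boundary of phase space, the singularity curves of $T^{\pm1}$ and the homogeneity lines. Its $\varrho$-neighbourhood has measure $O(\varrho)$. Apply (2) to a Lipschitz majorant of this neighbourhood, with
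$$\varrho=\max\bigl(\vartheta^{|j|/2},(n+|j|)^{-2}\bigr).$$
The $\nu$-measure of the set where $\operatorname{dist}(T^jx,\mathcal S)<(n+|j|)^{-2}$ for some $|j|\ge j_0$ is then $O(1/n+\vartheta^{j_0/2})$.

For bounded $j$, use convergence to the trajectory through the corner of $\gamma_*$. That trajectory is otherwise regular for almost every $\varphi$. Typically, therefore,
$$\operatorname{dist}(T^jx,\mathcal S)\ge(n+|j|)^{-2}\tag{12}$$
for all $j$, except for the corner series and its two neighbouring collisions. At those collisions the distance is typically at least $\varepsilon/n$. Since $\varepsilon$ is smaller than any power of $1/n$, this proves the assertion about $X$.

*Step 2: expansion.* Let $\Lambda_j$ be the unstable expansion over $j$ steps. For $\gamma_*$, the ergodic theorem makes $j^{-1}\log\Lambda_j$ close to $\lambda$ in $L^1(\mu)$ for one large $j$. This persists for nearby tables, by almost everywhere convergence and the bound $|\log\Lambda_1|\le C+C|\log\cos\varphi_1|$. Splitting into blocks extends it to all sufficiently large $j$.

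Now couple $\nu$ with $\mu$. After the coupling time, the logarithmic expansions of paired points differ by a bounded amount, and the initial terms are $o(\ell)$ in probability. Typically, therefore,
$$\Lambda_{\ell_-}\le\delta^{-1+\zeta/2},\qquad \Lambda_{\ell_+}\ge\delta^{-1-\zeta/2}.\tag{13}$$

*Step 3: loss of memory after $\ell_+$.* Partition phase space into the preimages under $T^{\ell_+}$ of maximal homogeneous unstable manifolds. The past displacement $S_i^-$ is constant on each atom.

By (13) and bounded distortion, a typical point lies in an atom of length at most $C\delta^{1+\zeta/2}$. The function $w$ varies on this atom by $O(n^3\delta^{\zeta/2})$. We may replace it by a constant there, with total error $o(1)$.

The image $W$ of a typical atom has length at least $cn^{-2}$. Indeed, each end of $W$ comes from a meeting of some earlier image with $\mathcal S$. At an ordinary time, use (12) and the exponential expansion since then. At one of the exceptional times, use the distance $\varepsilon/n$ and the second bound in (13).

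By Lemma 5, the conditional mean of $S_j-S_{\ell_+}$ on such an atom is $O(\log n)$ for $j\ge\ell_+$. Its contribution to (11) is $O(\sqrt n\log n)$. Hence we may replace $j$ by $\min(j,\ell_+)$. By time reversal, we may then replace $i$ by $\min(i,\ell_+)$. Replacing $\ell_+$ by $\ell_-$ costs $O(\sqrt\zeta\,n)$, by (3).

*Step 4: retracing before $\ell_-$.* The wedge angle is $\pi/2m+O(\delta)$. Typically the series has $2m$ reflections, and the outgoing ray differs from the reversed incoming ray by $O(\delta)$.

Compare the forward orbit with the reversed backward orbit, starting two collisions beyond the series. Their initial distance is typically at most $n\delta$. By (12), the first two derivatives of $T$ are bounded by $n^C$ in an $n^{-C}$-neighbourhood of the forward orbit. The derivative from time $q$ to time $j$ is at most $n^C\Lambda_j/\Lambda_q$.

As long as the orbits stay in these neighbourhoods, their distances $\Delta_j$ satisfy
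$$\Delta_j\le n^C\Lambda_j\Bigl(\delta+\sum_{q<j}\Delta_q^2/\Lambda_q\Bigr).$$
By (13) and induction, $\Delta_j\le2n^C\Lambda_j\delta\le\delta^{\zeta/3}$ for $j\le\ell_-$. The two itineraries therefore agree, and $S_j^-=-S_j+O(1)$ for all $j\le\ell_-$.

Equation (3) now gives (11) with an additional error $O(\sqrt\zeta\,n)$. Let $\zeta\to0$. ∎

It remains to find the weight of the corner terms. Consider a series at wedge $i$. Let $d$ be the distance of the incoming line from the apex, and let $\alpha$ be its angle with the first wall. The collisions $j=0,\dots,2m-1$ have, in the limit,
$$\cos\varphi_j=\sin(\alpha+j\beta),\qquad \rho_j=d/\cos\varphi_j .$$

The links within the series shrink to zero. The incoming and outgoing front curvatures both tend to $B(\alpha)$, because the limiting trajectory retraces itself. Hence $g_{jk}\to1/M(\alpha)$ for all $j,k$ in the series.

Orient $y$ away from the apex, and sum the sources $c_j$ over the series. The rotations of the short links cancel in pairs, and those of the two long links are $O(\eta)$. Turning a wall outwards at rate $r$ turns the unfolded continuation towards the apex at rate $2r$. Each wall is hit $m$ times, so
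$$\sum_jc_j=-2mb_i+O(\eta)+o(1).$$
Sources outside the series are controlled by (6) and (10), as for the tangency terms. After enlarging $e_1$, we obtain
$$\dot\rho_k=-\frac{2mb_i}{M(\alpha)\cos\varphi_k}$$
up to an error of $L^2(\nu)$ norm at most $e_1(\eta)+o(1)$.

By (9) and the last assertion of Lemma 6, we may use the bounded weight
$$w=-\frac{2mb_i}{M(\alpha)\cos\varphi_k}\,\chi'(\xi)\prod_{j\ne k}\chi\Bigl(\xi\,\frac{\cos\varphi_k}{\cos\varphi_j}\Bigr),$$
where the product runs over the series.

To integrate it, choose the first wall, the angle $\alpha$ and the position of collision $k$ in the series. In these variables $\cos\varphi\,d\rho\,d\varphi$ becomes Lebesgue measure in $(d,\alpha)$. The sum over positions produces the derivative in $d$ of $\prod_j\chi(d/(\varepsilon\cos\varphi_j))$, which integrates to one. The two choices of first wall contribute equally. Summing over all strips gives
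$$\sum\int w\,d\nu=-\frac{2mbI}{L}+o(1).$$

Combining the three kinds of terms, we find
$$\mathcal J_n=\frac{4mbI\sigma_*^2}{L}\sum_{k=0}^n\min(k,n-k,\ell)+n^2\bigl(O(e_1(\eta))+o(1)\bigr).$$
Since $n\ge2\ell$, the sum is $n\ell-\ell^2+O(n)$. The same formula holds for $2n$, so (8) becomes
$$\frac{\sigma^2(\gamma_\delta+\delta Z)-\sigma^2(\gamma_\delta)}{\delta\log(1/\delta)}=\frac{4mbI\sigma_*^2}{\lambda L}+O(e_1(\eta))+o(1).$$
The implied constant does not depend on $Z$. Since $\bar\tau$ changes by only $O(\delta)$, Theorem 2 follows. ∎

## VII. Summary and conclusion

In the wedge regime, the diffusion coefficient of the flower shape billiard is not a fractal in the sense of Hausdorff dimension. It is nevertheless not a Lipschitz function of the shape. At every curvature $\kappa_{2m}$, a smooth opening of the wedges removes trajectories that retrace their past for about $\lambda^{-1}\log(1/\delta)$ collisions, and this raises $D$ by order $\delta\log(1/\delta)$. Thus a memory effect makes the log-Lipschitz modulus of Chernov and Dolgopyat sharp for billiards with corners.

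Our estimates do not cover $\kappa\le4/\sqrt3$, and at each $\kappa_N$ they are one-sided. We have also not proved that the unmodified circular family is singular at $\kappa_{2m}$, since $a=0$ could be the one exception in Corollary 3. Changing $\kappa$ moves whole petals, and our bound on the tangency terms is then of the same order as the corner term. Showing that the past and future displacements decorrelate along tangent fans would remove this exception.
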